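\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\DB}{\underline\Omega}
\newcommand{\db}{\bar\partial}
\newcommand{\Eu}{\mathcal E}
\newcommand{\bEu}{\overline{\mathcal E}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}

\title{Weights, Orbits and Vanishing for Isolated Symplectic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An isolated symplectic singularity $X$ is a hyperk\"ahler cone, so its Du Bois complex is graded. We show that $\mathscr H^q\DB_X^p$ vanishes in weight $w$ unless $q\le p\le q+w$. This yields exact formulas relating the Du Bois invariants of weights one and two to the Euler characteristics of the orbit types of the $\C^*$-action. As applications, we bound the exceptional orbits of a $3$-Sasakian manifold of any dimension, show that vanishing on the line $p=q$ gives a topological lower bound for the Hamiltonian symmetries, and compute the first order deformations of non-positive weight in dimension four. We also show that $X$ need not be $(n-1)$-Du Bois, where $\dim X=2n$, or even $1$-Du Bois.
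\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety with an isolated singularity, and let $\pi:\widetilde X\to X$ be a log-resolution with exceptional divisor $E$. For $p\ge1$, the graded pieces of the Du Bois complex have cohomology sheaves
\[
\mathscr H^q\DB_X^p=R^q\pi_*\Omega^p_{\widetilde X}(\log E)(-E).
\]
For $q\ge1$ their lengths are the \emph{Du Bois invariants} of $X$ \cite{St97}. They vanish when $p+q>\dim X$, by Steenbrink's theorem. The remaining ones govern the higher Du Bois properties of $X$ and part of its deformation theory. They are analytic invariants, and topology does not usually determine them.

Suppose now that $X$ is symplectic \cite{Be} of dimension $2n\ge4$. Tighe \cite{Ti} combined Steenbrink vanishing with the symmetry given by the symplectic form to obtain further vanishing. He asked whether $X$ is always $(n-1)$-Du Bois, that is, whether all the invariants with $p<n$ are zero.

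Much more is now known about such germs. After Namikawa--Odaka \cite{NO} and Xu--Zhuang \cite{XZ}, Odaka \cite{Od} proved that $X$ is analytically the vertex of a hyperk\"ahler cone. We therefore take $X=\operatorname{Spec}\bigoplus_{w\ge0}R_w$ to be this cone. The symplectic form $\sigma$ has weight $2$, and the link $S$ is a $3$-Sasakian manifold. We set
\[
b^{p,q}_w=\dim H^0(X,\mathscr H^q\DB^p_X)_w,\qquad \beta_k=\dim H^k(S,\mathbb Q).
\]
We allow $q=0$, so that $b_w^{0,0}=\dim R_w$. The point of this paper is that in low weight these numbers count orbits.

\subsection{Two vanishing lines}
The symplectic symmetry bounds $p-q$ from below. The metric bounds it from above.

\begin{theorem}\label{thm range}
Let $w\ge1$. Then $b_w^{p,q}=0$ unless
\[
q\le p\le q+w,\qquad p+q\le 2n,\qquad q\le n-1 .
\]
\end{theorem}

The bound $q\le p$ is part of \cite[Theorem 1.2]{Ti}, and we include its short proof. The bound $p\le q+w$ has several precursors. In weight zero it amounts to the vanishing theorems of Salamon \cite{Sa} and Galicki--Salamon \cite{GS}. For smooth twistor spaces it is close to the vanishing theorems of Nagatomo--Nitta \cite{NN} and Semmelmann--Weingart \cite{SW}. We need the exact endpoint of the range, and we need it for orbifolds. Our proof works on the cone and shows that each cohomology class is a highest weight vector for $\Sp(1)$. This idea comes from the unitarity bounds of superconformal quantum mechanics; see \cite{DS}.

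\subsection{Du Bois invariants and orbit types}
Let $\chi_m$ be the Euler characteristic of the variety of $\C^*$-orbits in $X\setminus\{0\}$ whose stabilizer has order exactly $m$. Our main theorem is the following.

\begin{theorem}\label{thm main}
For every isolated symplectic singularity of dimension $2n\ge 4$,
\begin{align}
\sum_{q=0}^{n-1}b_1^{q,q}&=\chi_1,\label{eq one}\\
\sum_{q=0}^{n-1}b_2^{q,q}&=\chi_1+\chi_2+\sum_{q=0}^{n-1}b_2^{q+2,q}.\label{eq two}
\end{align}
The other invariants of these weights are $b_1^{q+1,q}=b_1^{q,q}$ and $b_2^{q+1,q}=b_2^{q,q}+b_2^{q+2,q}$. Moreover, $b_2^{q+2,q}\ge\beta_{2q}$ for $0\le q\le n-1$.
\end{theorem}

The sums carry no signs, and this is the source of the applications. The space $\mathfrak g=R_2$ is the Lie algebra of Hamiltonian vector fields commuting with $\C^*$, and \eqref{eq two} gives:

\begin{corollary}\label{cor symmetries}
We have
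\[
\dim\mathfrak g+\sum_{q=1}^{n-1}b_2^{q,q}\ \ge\ \chi_1+\chi_2+\sum_{q=0}^{n-1}\beta_{2q}.
\]
\end{corollary}

For a minimal nilpotent orbit of type $A$, $D$ or $E$, the right side is the number of roots plus the rank. For quaternionic K\"ahler manifolds, the indices of the individual twisted Dirac operators that are relevant here have long been studied \cite{Sa,SW,HS}. They are differences of dimensions, and they involve characteristic numbers that are hard to control. We add up a whole row of them. The characteristic numbers then cancel, and Theorem \ref{thm range} fixes the signs.

\subsection{Applications to $3$-Sasakian manifolds and deformations}
Formula \eqref{eq one} restricts the $\Sp(1)$-action on any compact $3$-Sasakian manifold. The result is in the spirit of the Montgomery--Yang problem on circle actions.

\begin{theorem}\label{thm orbits}
Let $S$ be a compact connected $3$-Sasakian manifold of dimension $4n-1\ge7$. Let $M=S/\Sp(1)$, and let $M^{\mathrm{exc}}\subset M$ be the set of orbits that are not free. Then
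\[
\chi(M^{\mathrm{exc}})\le\chi(M)=\sum_{q=0}^{n-1}(n-q)\beta_{2q}.
\]
Equality holds if and only if the Du Bois complex of the cone over $S$ is zero in weight one. In particular, if $S$ is a rational homology sphere with finitely many exceptional orbits, then it has at most $n$ of them.
\end{theorem}

Lens spaces attain the last bound. In dimension four, Theorem \ref{thm main} computes graded pieces of the space $T^1$ of first order flat deformations.

\begin{theorem}\label{thm four}
Let $X$ be a four-dimensional isolated symplectic singularity which is neither smooth nor a quotient singularity. Then $T^1_k=0$ for $k<-2$, and
\[
\dim T^1_{-2}=\beta_2,\qquad \dim T^1_{-1}=\chi_1,\qquad
\dim T^1_0=1+\beta_2+\chi_1+\chi_2-\dim\mathfrak g .
\]
\end{theorem}

For toric $3$-Sasakian $7$-manifolds, the deformations of weight zero were found by van Coevering \cite{vC}.

\subsection{Higher Du Bois and higher rational singularities}
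We use the definitions of \cite{Ti}, which are recalled in \S\ref{sub higher}. The answer to Tighe's question is negative.

\begin{proposition}\label{prop higher}
If $X$ is $k$-Du Bois, with $1\le k\le 2n$, then $X$ is $(k-1)$-rational. If $\beta_2\neq0$, then $X$ is not $2$-Du Bois. There are isolated symplectic singularities which are not $1$-Du Bois.
\end{proposition}

The last two statements contradict \cite[Theorem 4.4]{Ti} and the boundary case $j=n-p$ of \cite[Theorem 1.2(3)]{Ti}, in the version of October 2024. We use neither of these.

\subsection{Limitations}
All our results concern isolated singularities, because the proof of Theorem \ref{thm range} uses Hodge theory on the link. Corollary \ref{cor symmetries} does not separate $\dim\mathfrak g$ from the higher terms. It therefore falls short of producing symmetries unconditionally, and we obtain no classification. We know no singular example with $\chi_1>0$, but we cannot show that $\chi_1$ is always zero.

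\section{Preliminaries}

\subsection{Hyperk\"ahler cones}
We use the following form of Odaka's theorem.

\begin{theorem}[{\cite[Corollary 1.3]{Od}; see also \cite[Proposition 2.1]{LL} and its proof}]
An isolated symplectic singularity is analytically isomorphic to the vertex of a normal affine variety $X$ with a contracting $\C^*$-action, with the following properties. The manifold $U=X\setminus\{0\}$ has a hyperk\"ahler cone metric $dr^2+r^2g_S$, with complex structures $I,J,K$, where $I$ is the given one. The action is generated by $r\partial_r$ and $Ir\partial_r$. There is a parallel algebraic symplectic form $\sigma$ of weight $2$.
\end{theorem}

Conversely, the cone over a compact connected $3$-Sasakian manifold is such a variety; see \cite{BG}. From now on $X$ is any such cone, of dimension $2n\ge4$. The element $-1\in\C^*$ is allowed to act trivially. A tensor $\alpha$ has \emph{weight} $w$ if $t^*\alpha=t^w\alpha$. We write
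\[
\rho=r\partial_r,\qquad \Eu=\tfrac12(\rho-iI\rho),
\]
so that $\Eu$ is the holomorphic Euler field.

The quotient $Z=[U/\C^*]$ is a projective orbifold of dimension $2n-1$. Functions of weight $w$ on $U$ are the sections of a line bundle $\OO_Z(w)$, and $\OO_Z(1)$ is positive. Hodge theory, hard Lefschetz and the Akizuki--Nakano vanishing theorem hold on compact K\"ahler orbifolds, with the usual proofs; the analytic input is \cite{Ba}.

Let $\widehat\Omega^p(w)$ be the vector bundle on $Z$ whose sections are the holomorphic $p$-forms of weight $w$ on $U$. We set
\[
H^{p,q}_w=H^q(Z,\widehat\Omega^p(w))=H^q(U,\Omega_U^p)_w,\qquad
h^{p,q}_w=\dim H^q(Z,\Omega^p_Z(w)).
\]
Contraction with $\Eu$ gives an exact sequence
\begin{equation}\label{eq euler}
0\to\Omega_Z^p(w)\to\widehat\Omega^p(w)\to\Omega_Z^{p-1}(w)\to0 .
\end{equation}
For $w\ne0$, Cartan's formula shows that $\alpha\mapsto d\alpha/w$ is a $\C$-linear splitting. Hence
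\begin{equation}\label{eq split}
\dim H_w^{p,q}=h_w^{p,q}+h_w^{p-1,q},\qquad w\neq0 .
\end{equation}
For $w=0$ the connecting map of \eqref{eq euler} is a nonzero multiple of $c_1(\OO_Z(1))$. So for $p+q\le2n-1$, hard Lefschetz identifies $H_0^{p,q}$ with the primitive part of $H^{p,q}(Z)$.

\subsection{The Du Bois complex of a cone}
The next lemma is well known for cones over manifolds; see for example \cite{SVV}.

\begin{lemma}\label{lem cone}
Apart from the constants when $p=q=0$, we have
$H^0(X,\mathscr H^q\DB_X^p)=\bigoplus_{w\ge1}H^{p,q}_w$.
In particular, $b_w^{p,q}=h_w^{p,q}+h_w^{p-1,q}$ for $w\ge1$.
\end{lemma}

\begin{proof}
Let $Y$ be the total space of $\OO_Z(-1)$, with zero section $Z$. The map $f:Y\to X$ is proper, contracts $Z$ to $0$, and is an isomorphism over $U$. The coarse spaces of $Y$ and $Z$ have quotient singularities, so their Du Bois complexes are the complexes of orbifold forms \cite[\S5]{DB}. The triangle of \cite[Proposition 4.11]{DB} is then
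\[
\DB_X^p\to \mathbf Rf_*\Omega_Y^p\oplus\Omega^p_{\{0\}}\to \mathbf Rf_*\Omega_Z^p\xrightarrow{+1}.
\]
The restriction $\Omega_Y^p\to\Omega_Z^p$ is surjective with kernel $\Omega_Y^p(\log Z)(-Z)$. The direct image of this kernel under the affine map $Y\to Z$ is $\bigoplus_{w\ge1}\widehat\Omega^p(w)$. The term $\Omega^p_{\{0\}}$ contributes the constants.
\end{proof}

\section{The Vanishing Theorem}

\subsection{Homogeneous harmonic forms}
Types of forms refer to $I$, and $\Box=\db\db^*+\db^*\db$ is half the Hodge Laplacian of the cone metric. A smooth form $\alpha$ on $U$ has \emph{biweight} $(a,b)$ if $\Lie_\Eu\alpha=a\alpha$ and $\Lie_{\bEu}\alpha=b\alpha$.

On a cone we have $\nabla\rho=\mathrm{id}$, so $\nabla\Eu$ and $\nabla\bEu$ are the projections onto $T^{1,0}$ and $T^{0,1}$. A $(p,q)$-form $\alpha$ therefore has biweight $(a,b)$ if and only if
\begin{equation}\label{eq biweight}
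\nabla_\rho\alpha=(a+b-p-q)\alpha,\qquad
-i\nabla_{I\rho}\alpha=(a-b-p+q)\alpha .
\end{equation}
In that case $|\alpha|$ is homogeneous in $r$ of degree $a+b-p-q$.

\begin{lemma}\label{lem gauss}
Let $\eta$ be a $(p,q)$-form of biweight $(a,b)\in\mathbb Z^2$ with $\Box\eta=0$. If $b<0$ and $\gamma:=a+b-p-q\ge1-2n$, then $\eta=0$.
\end{lemma}

\begin{proof}
We use the measure $e^{-r^2/2}\,d\mathrm{vol}$. The gradient of $r^2/2$ is $\Eu+\bEu$, so the formal adjoint of $\db$ for this measure is $\db^*+\iota_{\bEu}$. The operator $Q=\db+\db^*+\iota_{\bEu}$ is thus formally self-adjoint. Since $\bEu$ is antiholomorphic, $\db\iota_{\bEu}+\iota_{\bEu}\db=\Lie_{\bEu}$. Hence $Q^2=\Box+\Lie_{\bEu}$, and $Q^2\eta=b\eta$.

Let $\psi(r)$ be a real Lipschitz function with compact support in $(0,\infty)$. Integration by parts gives
\[
0\le\|Q(\psi\eta)\|^2=\operatorname{Re}\langle Q^2\eta,\psi^2\eta\rangle+\|[Q,\psi]\eta\|^2 .
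\]
The operator $[Q,\psi]$ has order zero and norm at most $|\psi'|$. It follows that
\[
|b|\,\|\psi\eta\|^2\le C\int_0^\infty\psi'(r)^2\,r^{2\gamma+4n-1}e^{-r^2/2}\,dr,
\]
where $C=\int_S|\eta|^2$. By hypothesis, $2\gamma+4n-1\ge1$.

Take $\psi=1$ on $[\epsilon,\epsilon^{-1}]$ and $\psi=0$ outside $[\epsilon^2,\epsilon^{-2}]$, with $\psi$ affine in $\log r$ on the two remaining intervals. There $|\psi'|=1/(r|\log\epsilon|)$, so the integral is $O(1/|\log\epsilon|)$. Letting $\epsilon\to0$ gives $\eta=0$.
\end{proof}

\begin{proposition}\label{prop upper}
If $w\ge p+q+1-2n$ and $p>q+w$, then $H^{p,q}_w=0$.
\end{proposition}

\begin{proof}
There are three steps.

\medskip\noindent\textbf{Step 1.} \emph{Each class is represented by a $(p,q)$-form $\alpha$ of biweight $(w,0)$ with $\Box\alpha=0$.}

Let $\mathcal A^j$ be the space of $(p,j)$-forms $\alpha$ on $U$ of biweight $(w,0)$ with $\iota_{\bEu}\alpha=0$. Then $(\mathcal A^\bullet,\db)$ is the Dolbeault complex of $\widehat\Omega^p(w)$ on $Z$. Up to a constant, integration over $S$ is the $L^2$ product for the quotient K\"ahler metric on $Z$ and a Hermitian metric on this bundle. By Hodge theory, each class has a $\db$-closed representative $\alpha\in\mathcal A^q$ which is orthogonal to $\db\mathcal A^{q-1}$.

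The operator $\db^*$ anticommutes with $\iota_{\bEu}$, because $\nabla^{1,0}\bEu=0$. It lowers the biweight by $(1,1)$, because $t\in\C^*$ scales the metric by $|t|^2$. So $\tau=r^2\db^*\alpha$ lies in $\mathcal A^{q-1}$. Let $\psi(r)\ge0$ be a nonzero bump function. Since $\iota_{\bEu}\alpha=0$, we have $\db^*(\psi\alpha)=\psi\,\db^*\alpha$, and therefore
\[
\int_U\psi r^2|\db^*\alpha|^2=\int_U\psi\,\langle\alpha,\db\tau\rangle .
\]
By homogeneity, the right side is a multiple of $\int_S\langle\alpha,\db\tau\rangle=0$. Hence $\db^*\alpha=0$ and $\Box\alpha=0$.

\medskip\noindent\textbf{Step 2.} \emph{An action of $\mathfrak{sl}_2$.}

For $A$ in the real span of $I,J,K$, put $D_A=\nabla_{A\rho}$. The vector field $A\rho$ is tangent to $S$. It is Killing, since $\nabla(A\rho)=A$. On forms, $\Lie_{A\rho}-D_A$ is the derivation induced by $A$. This derivation commutes with the Hodge Laplacian, because the metric is K\"ahler for each of $I$, $J$ and $K$. So does $\Lie_{A\rho}$. Hence $D_A$ commutes with $\Box$. It also preserves types, since $I$ is parallel.

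From $\nabla\rho=\mathrm{id}$ we see that the curvature tensor vanishes when one of its arguments is $\rho$ or $A\rho$. We also get $[\rho,A\rho]=0$ and $[A\rho,B\rho]=-[A,B]\rho$. Thus
\[
[\nabla_\rho,D_A]=0,\qquad [D_A,D_B]=-D_{[A,B]} .
\]
Set $D_0=-iD_I$ and $D_\pm=\frac12(\pm D_J+iD_K)$. Then
\[
[D_0,D_+]=2D_+,\qquad [D_+,D_-]=D_0 .
\]
By \eqref{eq biweight}, $D_+$ sends forms of biweight $(a,b)$ to forms of biweight $(a+1,b-1)$. The $D_A$ are skew-adjoint for integration over $S$, so $D_-$ is the adjoint of $D_+$.

\medskip\noindent\textbf{Step 3.} \emph{The form $\alpha$ is a highest weight vector.}

The form $D_+\alpha$ has type $(p,q)$ and biweight $(w+1,-1)$, and $\Box D_+\alpha=0$. Since $w-p-q\ge1-2n$, Lemma \ref{lem gauss} gives $D_+\alpha=0$. By \eqref{eq biweight},
\[
(w-p+q)\int_S|\alpha|^2=\int_S\langle[D_+,D_-]\alpha,\alpha\rangle=\int_S|D_-\alpha|^2\ge0 .
\]
As $w-p+q<0$, we conclude that $\alpha=0$.
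\end{proof}

\subsection{Proof of Theorem \ref{thm range}}
By Lemma \ref{lem cone}, the theorem follows from this statement on $Z$.

\begin{theorem}\label{thm Z}
Let $w\ge1$. Then $h_w^{p,q}=0$ unless $q\le p\le q+w-1$ and $p+q\le2n-1$.
\end{theorem}

\begin{proof}
Akizuki--Nakano vanishing gives $h_w^{p,q}=0$ for $p+q\ge2n$. By \eqref{eq split}, it follows that $H_w^{p,q}=0$ whenever $p+q>2n$ and $w\ge1$. Assume from now on that $p+q\le2n-1$.

If $q>p$, then $p<n$, and wedging with $\sigma^{n-p}$ gives
\[
H_w^{p,q}\cong H^{2n-p,q}_{w+2(n-p)}=0 .
\]
If $p\ge q+w$, then Proposition \ref{prop upper} applies to $H_w^{p+1,q}$, because $(p+1)+q+1-2n\le1\le w$. So $H_w^{p+1,q}=0$. In both cases \eqref{eq split} gives $h_w^{p,q}=0$.
\end{proof}

Taking $w=0$ in Proposition \ref{prop upper} recovers the known description of the cohomology of the link \cite{Sa,GS}.

\begin{lemma}\label{lem link}
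The cohomology of $Z$ is of Hodge--Tate type. For $0\le q\le n-1$ we have $\beta_{2q+1}=0$, and $H^{2q}(S,\C)\cong H_0^{q,q}$ is of type $(q,q)$. Moreover, $\chi(Z)=\sum_{q<n}(2n-2q)\beta_{2q}$, where $\chi(Z)$ is the Euler characteristic of the coarse space.
\end{lemma}

\begin{proof}
By Proposition \ref{prop upper}, the primitive part of $H^{p,q}(Z)$ vanishes for $p>q$. By Hodge symmetry it vanishes for $p\ne q$. For $k\le 2n-1$, the Gysin sequence identifies $H^k(S)$ with the primitive part of $H^k(Z)$. Each primitive class of degree $2q$ generates a Lefschetz string of length $2n-2q$.
\end{proof}

\section{Counting Orbits}

\subsection{An Euler characteristic}
The following consequence of Riemann--Roch does not use the symplectic form.

\begin{lemma}\label{lem RR}
For every $w\ge1$,
\[
\sum_{p,q}(-1)^{p+q}h_w^{p,q}=\sum_{m\mid w}\chi_m .
\]
\end{lemma}

\begin{proof}
The inertia stack of $Z$ is the disjoint union of the orbifolds $Z_\zeta=[U^\zeta/\C^*]$, where $\zeta$ runs over the roots of unity. Only finitely many are non-empty. Let $N_\zeta$ be the normal bundle of $Z_\zeta$, and let $\mathrm{ch}_\zeta$ be the Chern character weighted by the eigenvalues of $\zeta$. The Riemann--Roch theorem of Kawasaki and To\"en \cite{Ka,To} states that
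\[
\chi(Z,F)=\sum_\zeta\int_{Z_\zeta}
\frac{\mathrm{ch}_\zeta(F)\,\mathrm{td}(Z_\zeta)}{\mathrm{ch}_\zeta(\lambda_{-1}N_\zeta^*)},
\qquad \lambda_{-1}=\sum_p(-1)^p\Lambda^p .
\]
Take $F=\lambda_{-1}\Omega_Z^1\otimes\OO_Z(w)$. On $Z_\zeta$ we have $\lambda_{-1}\Omega^1_Z=\lambda_{-1}\Omega^1_{Z_\zeta}\cdot\lambda_{-1}N_\zeta^*$, so the denominator cancels. The Borel--Serre identity gives
\[
\mathrm{ch}(\lambda_{-1}\Omega^1_{Z_\zeta})\,\mathrm{td}(Z_\zeta)=c_{\mathrm{top}}(Z_\zeta).
\]
This class has top degree on each component. So $\OO_Z(w)$ contributes only its eigenvalue $\zeta^{w}$, or $\zeta^{-w}$ under the opposite convention, which gives the same sum. By the orbifold Gauss--Bonnet formula \cite{Sat},
\[
\int_{Z_\zeta}c_{\mathrm{top}}(Z_\zeta)=\sum_{m:\ \zeta^m=1}\frac{\chi_m}{m}.
\]
Therefore
\[
\chi(Z,F)=\sum_m\frac{\chi_m}{m}\sum_{\zeta^m=1}\zeta^w=\sum_{m\mid w}\chi_m .\qedhere
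\]
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}
By Theorem \ref{thm Z}, the only numbers $h_1^{p,q}$ that can be nonzero are the $h_1^{q,q}$ with $q\le n-1$. Lemma \ref{lem RR} gives $\sum_qh_1^{q,q}=\chi_1$, and Lemma \ref{lem cone} gives $b_1^{q,q}=b_1^{q+1,q}=h_1^{q,q}$. This proves the statements in weight one.

In weight two, only $h_2^{q,q}$ and $h_2^{q+1,q}$ with $q\le n-1$ can be nonzero. Hence
\[
\sum_qh_2^{q,q}-\sum_qh_2^{q+1,q}=\chi_1+\chi_2,
\]
while
\[
b_2^{q,q}=h_2^{q,q},\qquad b_2^{q+1,q}=h_2^{q,q}+h_2^{q+1,q},\qquad b_2^{q+2,q}=h_2^{q+1,q}.
\]
This proves \eqref{eq two} and the formula for $b_2^{q+1,q}$.

Finally, let $q\le n-1$. The isomorphism $\sigma^{n-q}:\Omega_U^q\to\Omega_U^{2n-q}$ factors through $\sigma:\Omega_U^q\to\Omega_U^{q+2}$. So $\sigma$ maps $H_0^{q,q}$ injectively into $H_2^{q+2,q}$, and Lemma \ref{lem link} gives $b_2^{q+2,q}\ge\beta_{2q}$. \qed

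\medskip
Corollary \ref{cor symmetries} follows, since $b_2^{0,0}=\dim\mathfrak g$. Two other terms with $q=0$ are determined by classical results.

\begin{lemma}\label{lem q0}
If $X$ is singular, then $b_1^{0,0}=0$. If $X$ is neither smooth nor a quotient singularity, then $b_2^{2,0}=1$.
\end{lemma}

\begin{proof}
A nonzero element of $R_1$ is harmonic and homogeneous of degree one. It restricts to an eigenfunction on $S$ with eigenvalue $4n-1=\dim S$. Since $\mathrm{Ric}_S=(4n-2)g_S$, Obata's theorem \cite{Ob} shows that $S$ is the round sphere. Then $X=\C^{2n}$.

If $\alpha$ is a holomorphic $2$-form of weight $2$, then $|\alpha|^2$ is independent of $r$ and so attains its maximum. The cone is Ricci-flat, so the Bochner formula and the maximum principle show that $\alpha$ is parallel. If the cone is flat, then $X$ is a finite quotient of $\C^{2n}$. Otherwise it is locally irreducible by Gallot's theorem \cite{Ga}, and its holonomy group is $\Sp(n)$ by Berger's classification. In that case $\alpha$ is a multiple of $\sigma$.
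\end{proof}

\begin{example}\label{ex G2}
Let $X$ be the closure of the minimal nilpotent orbit of $G_2$, so that $n=3$. The coarse space of $Z$ is a homogeneous fivefold with the Betti numbers of $\mathbb P^5$, and every stabilizer is $\{\pm1\}$. Thus $\chi_1=0$, $\chi_2=6$ and $\beta_2=\beta_4=0$. We have $b_2^{2,0}=1$, and $b_2^{4,2}=\beta_4=0$ because $\sigma:\Omega_U^2\to\Omega_U^4$ is an isomorphism. Formula \eqref{eq two} gives
\[
b_2^{2,1}\ge b_2^{3,1}\ge 14-6-1=7 .
\]
So $\mathscr H^1\DB_X^2\neq0$, although $X$ is a rational homology manifold.
\end{example}

\begin{remark}
Suppose the coarse space of $Z$ is the twistor space of a positive quaternionic K\"ahler manifold, with contact line bundle $L$. Corollary \ref{cor symmetries} gives
\[
\sum_{q\ge0}h^q(Z,\Omega_Z^q\otimes L)\ \ge\ \chi(Z)+1\ \ge\ 2n+1 .
\]
Vanishing of the terms with $q>0$ would therefore give an isometry group of dimension at least $2n+1$. By the reduction in \cite{DGLS}, such a bound in all dimensions implies the LeBrun--Salamon conjecture, which has been proved by other methods \cite{OAI,HLW}. So vanishing on the line $p=q$, even where it holds, lies much deeper than vanishing for $q>p$.
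\end{remark}

\section{Applications}

\subsection{Exceptional orbits of $3$-Sasakian manifolds}

\begin{proof}[Proof of Theorem \ref{thm orbits}]
Let $X$ be the cone over $S$. The coarse space of $Z$ is $S/\mathrm U(1)$. Its map to $M$ is a locally trivial fibration over each orbit type stratum, so we may compute compactly supported Euler characteristics fiber by fiber. Over an orbit $\Sp(1)/\Gamma$ the fiber is $S^2/\Gamma$, which is a $2$-sphere. Hence $\chi(Z)=2\chi(M)$, and Lemma \ref{lem link} gives the formula for $\chi(M)$.

The free $\C^*$-orbits in this fiber correspond to the free $\Gamma$-orbits in $S^2$. If $\Gamma$ is trivial, they fill the sphere. If $-1\in\Gamma$, there are none. In the remaining case $\Gamma$ is cyclic of odd order, and they form an annulus, whose Euler characteristic is zero. Therefore, by \eqref{eq one},
\[
2\bigl(\chi(M)-\chi(M^{\mathrm{exc}})\bigr)=\chi_1=\sum_qb_1^{q,q}\ge0 .
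\]
By Theorems \ref{thm range} and \ref{thm main}, the sum vanishes exactly when all $b_1^{p,q}$ vanish. For a rational homology sphere, $\chi(M)=n$.
\end{proof}

To see that the bound $n$ is attained, take a prime $\ell>2n$. Let $\mathbb Z/\ell\subset\Sp(n)$ act on $\mathbb H^n$ with weights $1,\dots,n$. The exceptional orbits of $S^{4n-1}/(\mathbb Z/\ell)$ correspond to the fixed points of this group on $\mathbb{HP}^{n-1}$, and there are $n$ of them.

\subsection{Deformations}

\begin{proof}[Proof of Theorem \ref{thm four}]
Symplectic singularities are Cohen--Macaulay \cite{Be}. An isolated singularity of depth at least three has $T^1=H^1(U,T_U)$ \cite{Sc}. Contraction with $\sigma$ then gives $T^1_k\cong H^{1,1}_{k+2}$.

For $w<0$, Akizuki--Nakano vanishing gives $h_w^{1,1}=h_w^{0,1}=0$, since $\dim Z=3$. So $T_k^1=0$ for $k<-2$, by \eqref{eq split}. Lemma \ref{lem link} gives $\dim T^1_{-2}=\beta_2$. Formula \eqref{eq one} and Lemma \ref{lem q0} give $\dim T^1_{-1}=b_1^{1,1}=\chi_1$.

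In weight two, $b_2^{2,0}=1$ by Lemma \ref{lem q0}. Also $b_2^{3,1}=\beta_2$, because $\sigma:\Omega_U^1\to\Omega_U^3$ is an isomorphism. Formula \eqref{eq two} now reads
\[
\dim\mathfrak g+\dim T_0^1=\chi_1+\chi_2+1+\beta_2 .\qedhere
\]
\end{proof}

For the minimal orbit of $\mathfrak{sl}_3$, the last identity is $8+0=0+6+1+1$. In any dimension $2n\ge4$, the same proof gives $\dim T^1_{-1}\le\chi_1$.

\subsection{Higher Du Bois and higher rational singularities}\label{sub higher}
In our setting, the definitions of \cite{Ti} read as follows. The singularity $X$ is \emph{$k$-Du Bois} if $\mathscr H^q\DB_X^p=0$ for all $q>0$ and $p\le k$. For $k<2n$, it is \emph{$k$-rational} if $R^q\pi_*\Omega^p_{\widetilde X}(\log E)=0$ for all $q>0$ and $p\le k$.

We first show that the line $p=q$ in Theorem \ref{thm range} is reached with $q>0$. In dimension four, the classes below are van Coevering's deformations \cite{vC}.

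\begin{example}\label{ex toric}
Let $d,n\ge2$ and $N=n+d$. Let $a_1,\dots,a_N\in\mathbb Z^d$ be such that any $d$ of them are linearly independent and any $d+1$ of them generate $\mathbb Z^d$. For $n=d=2$ one can take
\[
(1,0),\quad(0,1),\quad(1,1),\quad(1,-1).
\]
The torus $G=(\C^*)^d$ acts on $\C^{2N}$ with weight $a_j$ on $x_j$ and weight $-a_j$ on $y_j$. Its moment map is $\mu=\sum_ja_jx_jy_j$. Let $X=\mu^{-1}(0)/\!/G$. This is a hyperk\"ahler cone for the grading in which all $x_j$ and $y_j$ have weight one.

By \cite[Proposition 4]{Na} and its proof, $X$ is an isolated symplectic singularity of dimension $2n$. Moreover, $\mu^{-1}(0)$ is a normal complete intersection. The preimage $V$ of $U$ is a principal $G$-bundle, along which $\mu$ is smooth, and its complement has codimension at least two. Let $\mathscr T$ and $\mathscr W$ be the bundles on $U$ obtained by descending $T_V$ and $T_{\C^{2N}}|_V$. There are exact sequences
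\[
0\to\OO_U^{\,d}\to\mathscr T\to T_U\to0,\qquad
0\to\mathscr T\to\mathscr W\xrightarrow{d\mu}\OO_U^{\,d}\to0 .
\]
Since $H^1(U,\OO_U)=0$, the cokernel of $d\mu:H^0(U,\mathscr W)_0\to\C^d\otimes R_2$ injects into $H^1(U,T_U)_0\cong H_2^{1,1}$.

The $2N$ characters $\pm a_j$ are distinct. So $R_2$ is spanned by the $x_jy_j$ and has dimension $n$, and $H^0(U,\mathscr W)_0$ is spanned by the fields $x_j\partial_{x_j}$ and $y_j\partial_{y_j}$. Both of these fields map to $a_j\otimes x_jy_j$, and the sum of these $N$ elements is zero. Therefore
\[
b_2^{1,1}\ \ge\ dn-(N-1)=(d-1)(n-1)>0 .
\]
Thus $R^1\pi_*\Omega^1_{\widetilde X}(\log E)(-E)\ne0$.
\end{example}

\begin{proof}[Proof of Proposition \ref{prop higher}]
The last statement is Example \ref{ex toric}. Theorem \ref{thm main} gives
\begin{equation}\label{eq betti}
b_2^{q+1,q}\ge\beta_{2q},\qquad 1\le q\le n-1,
\end{equation}
and the case $q=1$ is the second statement.

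Suppose that $X$ is $k$-Du Bois. By \eqref{eq betti}, $\beta_{2q}=0$ for $1\le q\le\min(k-1,n-1)$. By Lemma \ref{lem link} and Poincar\'e duality, the cohomology of $S$ consists of $\beta_{2q}$ classes of type $(q,q)$ and $\beta_{2q}$ classes of type $(2n-q,2n-q)$, for $0\le q\le n-1$. Hence $\mathrm{gr}_F^pH^*(S,\C)=0$ for $1\le p\le k-1$. For these $p$ we use the exact sequence
\[
\mathscr H^q\DB_X^p\to R^q\pi_*\Omega_{\widetilde X}^p(\log E)\to
H^q\bigl(E,\Omega^p_{\widetilde X}(\log E)|_E\bigr),
\]
whose last term is $\mathrm{gr}_F^pH^{p+q}(S,\C)$ \cite{St83}. For $q>0$ both outer terms vanish, and so does the middle one. The case $p=0$ holds because $X$ has rational singularities.
\end{proof}

The closure of the minimal nilpotent orbit of $\mathfrak{sl}_{n+1}$ has $\beta_2=1$. It is therefore not $(n-1)$-Du Bois for any $n\ge3$, even though it has the symplectic resolution $T^*\mathbb P^n$. Example \ref{ex G2} shows that the cohomology of the link is not the only obstruction.

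\end{document}
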